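\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\FLe}{\mathbf{FL}_{\mathrm{e}}}
\newcommand{\FLew}{\mathbf{FL}_{\mathrm{ew}}}
\newcommand{\FLec}{\mathbf{FL}_{\mathrm{ec}}}
\newcommand{\Rt}{\mathbf{R}^{\mathrm{t}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ch}{\mathbf{C}}
\newcommand{\Log}{\operatorname{Log}}

\title{Extensions of \(\FLew\) and \(\Rt\) with interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
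\maketitle

\begin{abstract}
By a theorem of Maksimova, exactly eight axiomatic extensions of
intuitionistic logic have interpolation, and one can decide whether a given
formula axiomatises one of them. We ask what remains of this theorem when a
single structural rule, contraction or weakening, is removed. Adapting the
twisted ladders built by Koussas, Kowalski, Miyazaki and Stevens for the
modal logic \(\mathbf{KTB}\), we construct two uncountable families of
residuated chains with quantifier elimination. They yield a continuum of
extensions of \(\FLew\), indeed of the fuzzy logic \(\mathbf{IMTL}\), and a
continuum of extensions of the relevant logic \(\Rt\), all with uniform
deductive interpolation. The same construction shows that neither deductive
nor Craig interpolation is decidable for finitely axiomatised extensions of
these logics.
\end{abstract}

\section{Introduction}

The sequent calculus for intuitionistic logic has three structural rules:
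exchange, weakening and contraction. Keeping exchange alone gives the logic
\(\FLe\). Between it and intuitionistic logic lie \(\FLew\), which lacks only
contraction, and \(\FLec\), which lacks only weakening. The extensions of
\(\FLew\) include the fuzzy logics \(\mathbf{MTL}\), \(\mathbf{IMTL}\) and
\(\mathbf{BL}\), and those of \(\FLec\) include the relevant logic \(\Rt\).
The algebraic meaning of interpolation for such logics was worked out
in~\cite{GJKO} and~\cite{KO}, logics of chains were studied in~\cite{MM}
and~\cite{FSsem}, and logics with interpolation were counted in~\cite{FSlin},
\cite{FMS} and~\cite{FSbl}. Here we count the extensions of \(\FLew\) and of
\(\Rt\) with deductive interpolation, and show that they cannot be recognised
by an algorithm.

All our results come from one construction with a variable parameter. The
rest of this section contains the preliminaries, and Section~2 describes the
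problem and earlier work on it. Section~3 contains the construction, and
Section~4 the main theorems.

By a \emph{logic} we mean an axiomatic extension of \(\FLe\), and \(L+\Gamma\)
is the extension of \(L\) by the axioms \(\Gamma\). We identify formulas with
terms, and write them as small Greek letters. First-order formulas are called
\emph{conditions}, or \emph{sentences} if they are closed, and are written as
capital Greek letters. A \emph{polynomial} is a term with parameters. The set
of natural numbers, including \(0\), is \(\omega\). Only the rudiments of
universal algebra and model theory are needed.

\subsection{\(\FLe\)-algebras}

An \emph{\(\FLe\)-algebra} is an algebra
\(\Ch=\langle C;\wedge,\vee,\cdot,\to,e,f\rangle\) in which
\(\langle C;\wedge,\vee\rangle\) is a lattice, \(\langle C;\cdot,e\rangle\) is
a commutative monoid, \(f\) is any element, and
\[
xy\leqslant z \iff x\leqslant y\to z.
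\]
We write \(\neg x\) for \(x\to f\), and \(\neg x^n\) for \(\neg(x^n)\). A
formula is \emph{true} under a valuation if its value is at least \(e\). The
formulas true under all valuations in \(\Ch\) form a logic \(\Log(\Ch)\), and
\(\Ch\) is an \emph{\(L\)-algebra} if \(L\subseteq\Log(\Ch)\).

\emph{Weakening} is the law \(f\leqslant x\leqslant e\), and
\emph{contraction} is the law \(x\leqslant x^2\). Together they define Heyting
algebras. The logic of all chains with weakening is \(\mathbf{MTL}\), and
adding \(\neg\neg x=x\) gives \(\mathbf{IMTL}\). The logic \(\Rt\) is that of
\emph{De Morgan monoids}, the distributive \(\FLe\)-algebras with contraction
and \(\neg\neg x=x\). The following facts about the consequence relation
\(\vdash_L\) of a logic \(L\) are standard (see~\cite{GJKO}).

\begin{proposition}\label{basics}
Sending a logic \(L\) to the class of \(L\)-algebras is a dual isomorphism
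from the lattice of logics onto the lattice of varieties of
\(\FLe\)-algebras. Moreover:
\begin{enumerate}
\item \(\varphi\vdash_L\psi\) if and only if, in every subdirectly irreducible
\(L\)-algebra, each valuation making \(\varphi\) true makes \(\psi\) true.
\item \(\Gamma\vdash_L\psi\) if and only if
\((\varphi\wedge e)^n\to\psi\in L\), for some \(n\) and some finite
conjunction \(\varphi\) of members of \(\Gamma\cup\{e\}\).
\item In a subdirectly irreducible \(\FLe\)-algebra, \(x\vee y=e\) implies
\(x=e\) or \(y=e\).
\end{enumerate}
\end{proposition}

\begin{definition}
A logic \(L\) has \emph{deductive interpolation} if, whenever
\(\varphi\vdash_L\psi\), there is a formula \(\chi\) in the variables common
to \(\varphi\) and \(\psi\) with \(\varphi\vdash_L\chi\) and
\(\chi\vdash_L\psi\). It has \emph{Craig interpolation} if, whenever
\(\varphi\to\psi\in L\), there is a formula \(\chi\) in the common variables
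with \(\varphi\to\chi\in L\) and \(\chi\to\psi\in L\). It has \emph{uniform
deductive interpolation} if for each \(\varphi(\bar p,\bar q)\) there are
formulas \(\varphi^\exists(\bar q)\) and \(\varphi^\forall(\bar q)\) such
that, for all \(\psi\) containing no variable from \(\bar p\),
\[
\varphi\vdash_L\psi\iff\varphi^\exists\vdash_L\psi
\qquad\text{and}\qquad
\psi\vdash_L\varphi\iff\psi\vdash_L\varphi^\forall .
\]
\end{definition}

Uniform deductive interpolation implies deductive interpolation, with
\(\varphi^\exists\) as the interpolant. For the next proposition
see~\cite[Chapter~5]{GJKO} and~\cite{KO}.

\begin{proposition}\label{interp}
Craig interpolation implies deductive interpolation. A logic has deductive
interpolation if and only if its variety has the amalgamation property. The
logic \(\FLec\) has Craig interpolation.
\end{proposition}

Our algebras will be built with the help of the following observation.

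\begin{lemma}\label{build}
Let \(C\) be a chain with an order-reversing involution \(\neg\) and a
commutative monoid operation with unit \(e\). Put \(f=\neg e\), and assume that
\begin{equation}\label{star}
xy\leqslant f\iff x\leqslant\neg y .
\end{equation}
Then \(y\to z=\neg(y\cdot\neg z)\) makes \(C\) an \(\FLe\)-algebra, in which
\(y\to f=\neg y\).
\end{lemma}

\begin{proof}
By two applications of \eqref{star}, the inequalities \(xy\leqslant z\),
\(xy\cdot\neg z\leqslant f\) and \(x\leqslant\neg(y\cdot\neg z)\) are
equivalent. Also, \(y\to f=\neg(ye)=\neg y\).
\end{proof}

\begin{definition}\label{class}
Define terms \(\bot=f\wedge\neg f^2\), \(\top=\neg\bot\) and
\(\delta x=(x\wedge e)^5\). An element is \emph{proper} if it is none of
\(\bot,e,f,\top\). Let \(\mathcal{C}\) be the class of nontrivial totally
ordered \(\FLe\)-algebras in which \(\neg\neg x=x\), the element \(\bot\) is
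least, and \(x^5=\bot\) for all \(x<e\). Let \(L_0\) be the extension of
\(\FLe\) by
\[
\neg\neg p\to p,\quad \bot\to p,\quad
((p\to q)\wedge e)\vee((q\to p)\wedge e),\quad
(p\wedge e)\vee((\delta p\to\bot)\wedge e).
\]
Let \(L_w\) be \(L_0\) with weakening, and let \(L_c\) be \(L_0\) with
contraction.
\end{definition}

\begin{lemma}\label{code}
\leavevmode
\begin{enumerate}
\item Every member of \(\mathcal{C}\) is an \(L_0\)-algebra, and every
subdirectly irreducible \(L_0\)-algebra is in \(\mathcal{C}\).
\item From a quantifier-free condition \(\Phi(\bar x)\) one can compute a
formula \(\varphi(\bar x)\) that \emph{expresses} it, in the sense that in
each member of \(\mathcal{C}\) the formula \(\varphi\) is true at exactly the
tuples satisfying \(\Phi\).
\item If \(\Ch\in\mathcal{C}\), then \(\varphi\vdash_{\Log(\Ch)}\psi\) if and
only if each valuation in \(\Ch\) making \(\varphi\) true makes \(\psi\) true.
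\end{enumerate}
\end{lemma}

\begin{proof}
The first half of (i) is clear, and the second follows by applying
Proposition~\ref{basics}(iii) to the last two axioms of \(L_0\).

Let \(\Ch\in\mathcal{C}\). By residuation \(\bot x=\bot\) for all \(x\), so
\(\bot<e\), as \(\Ch\) is nontrivial. The value of \(\delta\varphi\) is \(e\)
if \(\varphi\) is true, and \(\bot\) otherwise. So \(\delta\varphi\to\bot\) is
true exactly when \(\varphi\) is not. An equation \(\sigma=\tau\) is expressed
by \((\sigma\to\tau)\wedge(\tau\to\sigma)\), and conjunction by \(\wedge\).
This proves (ii).

If \(\psi\) is true in \(\Ch\) whenever \(\varphi\) is, then
\(\delta\varphi\to\psi\in\Log(\Ch)\), and so
\(\varphi\vdash_{\Log(\Ch)}\psi\) by Proposition~\ref{basics}(ii). The same
proposition gives the converse, so (iii) holds.
\end{proof}

In particular, \(\mathbf{IMTL}\subseteq L_w\) and \(\Rt\subseteq L_c\).

\section{The history of the problem}

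Above intuitionistic logic, deductive and Craig interpolation coincide, and
they have been completely understood since 1977.

\begin{theorem}[Maksimova~\cite{Mak}]\label{maks}
Exactly eight axiomatic extensions of intuitionistic logic, counting the
inconsistent one, have interpolation. It is decidable whether a given formula
axiomatises one of them over intuitionistic logic.
\end{theorem}

One would like to know which structural rules are responsible for this.
Fussner and Santschi~\cite{FSlin} used abelian groups to obtain a continuum of
extensions of \(\FLe\) with deductive interpolation. These logics have neither
weakening nor contraction, and they lack Craig interpolation. Fussner,
Metcalfe and Santschi~\cite{FMS} obtained a continuum of logics of idempotent
chains with deductive interpolation. These have contraction but not exchange,
and the same article shows that only finitely many logics of commutative
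idempotent chains have the property.

When exchange is combined with a second rule, the known classifications give
small numbers. Finitely many extensions of \(\Rt\) with mingle have deductive
interpolation~\cite{MM}, and countably many extensions of \(\mathbf{BL}\)
do~\cite{FSbl}. To our knowledge, it has remained open whether \(\FLew\), or
\(\Rt\), has uncountably many such extensions. We also know of no earlier
answer to the decision problem for interpolation above either logic.

The idea that settles these questions comes from a different problem. Koussas,
Kowalski, Miyazaki and Stevens~\cite{KKMS} proved that the modal logic
\(\mathbf{KTB}\) has a continuum of normal extensions of codimension~\(3\).
Their algebras have three features. A distinguished element generates an
infinite ladder, one rung at a time. The ladder is twisted at an arbitrary set
of even positions. Finally, the distinguished element can be recovered in
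every subalgebra of every ultrapower, apart from subalgebras with at most four
elements. They use the last feature to show that there are few subvarieties.
We will use it to remove parameters from first-order definitions, so that
definable sets become interpolants.

\begin{remark}
Several other ingredients have precedents. Infinite chains generating continua
of minimal or almost minimal varieties of residuated lattices appear
in~\cite{KKU} and~\cite{Hor}. Uniformly recurrent words are used for
amalgamation in~\cite{FMS}. Lemma~\ref{semenov} below is an instance of
Semenov's quantifier elimination for almost periodic predicates~\cite{Sem}.
For the connection between quantifier elimination and uniform interpolation,
see~\cite{GMT}. Lemma~\ref{code}(ii) is the usual coding of universal
sentences in discriminator varieties~\cite{McK}. Our undecidability proof
follows the pattern of Thomason and Chagrov, in which a logic either collapses
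to a fixed one or loses the property in question; see~\cite[Chapter~17]{CZ},
and~\cite{CT} for a recent application.
\end{remark}

\section{Construction}

The graphs of~\cite{KKMS} cannot be used as they stand, since we have no modal
operator. The ladder has to be carried by an associative multiplication. We
arrange this by grading the elements, so that almost all products of three
factors are trivial. The twists also need more care than in~\cite{KKMS}: to
eliminate quantifiers, we make each finite pattern of twists recur with
bounded gaps.

We begin with a sufficient condition for interpolation. An algebra has
\emph{quantifier elimination} if every condition without parameters is
equivalent in it to a quantifier-free condition without parameters.

\begin{lemma}\label{conditions}
If \(\Ch\in\mathcal{C}\) has quantifier elimination, then \(\Log(\Ch)\) has
uniform deductive interpolation.
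\end{lemma}

\begin{proof}
Let \(\varphi(\bar p,\bar q)\) be a formula. By the assumption and
Lemma~\ref{code}(ii), there are formulas \(\varphi^\exists(\bar q)\) and
\(\varphi^\forall(\bar q)\) that are true in \(\Ch\) exactly where
\(\exists\bar p\,(e\leqslant\varphi)\) and
\(\forall\bar p\,(e\leqslant\varphi)\) hold, respectively. By
Lemma~\ref{code}(iii), they have the required properties.
\end{proof}

The parameter of the construction is an operation on \(\omega\), which need
not be associative.

\begin{definition}
A \emph{table} is a commutative operation \(\circ\) on \(\omega\) that is
non-decreasing in each argument and satisfies \(0\circ j=j\) and
\(1\circ j=j+1\), for all \(j\).
\end{definition}

Every table satisfies \(i\circ j\geqslant\max(i,j)\), so the minima in the
next two definitions exist.

\begin{definition}\label{defA}
For a table \(\circ\), let \(\A(\circ)\) be the chain
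\[
f<b_0<b_1<\dots<c_1<c_0<c_{-1}<\dots<a_1<a_0<e,
\]
with elements \(a_i,b_i\) for \(i\in\omega\) and \(c_l\) for
\(l\in\mathbb{Z}\). The involution is given by \(\neg e=f\),
\(\neg a_i=b_i\) and \(\neg c_l=c_{1-l}\). Multiplication is commutative, has
unit \(e\), and is given by
\begin{align*}
a_ia_j&=c_{i\circ j}, &
a_ic_l&=b_k,\text{ where }k=\min\{j\mid (i\circ j)+l\geqslant 1\},\\
a_ib_j&=b_0\text{ if }i<j, &
c_lc_m&=b_0\text{ if }l+m\leqslant 0.
\end{align*}
All remaining products are \(f\).
\end{definition}

\begin{definition}\label{defB}
For a table \(\circ\), let \(\B(\circ)\) be the chain
\[
\bot<e<\dots<a_1<a_0<\dots<c_0<c_{-1}<d_{-1}<d_0<\dots<b_0<b_1<\dots<f<\top,
\]
with elements \(a_i,b_i\) for \(i\in\omega\) and \(c_l,d_l\) for integers
\(l\geqslant-1\). The involution is given by \(\neg\bot=\top\), \(\neg e=f\),
\(\neg a_i=b_i\) and \(\neg c_l=d_l\). Multiplication is commutative, has unit
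\(e\) and absorbing element \(\bot\), and is given by
\begin{align*}
a_ia_j&=c_{i\circ j}, &
a_id_l&=b_k,\text{ where }k=\min\{j\mid i\circ j\geqslant l\},\\
a_ic_l&=\begin{cases}d_0&\text{if }i=0\text{ and }l=-1,\\
d_{-1}&\text{otherwise,}\end{cases} &
c_lc_m&=\begin{cases}b_1&\text{if }l=m=-1,\\ b_0&\text{otherwise,}\end{cases}\\
a_ib_j&=f\text{ if }i\geqslant j, &
c_ld_m&=f\text{ if }l\geqslant m.
\end{align*}
All remaining products are \(\top\).
\end{definition}

In both chains we call the elements \(a_n\) \emph{rungs}. Together with the
elements \(c_n\), for \(n\in\omega\), they form the ladder in
Fig.~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.6,yscale=1.4]
\foreach \n in {0,...,5}{
  \node (a\n) at (\n,1) {\(a_{\n}\)};
  \node (c\n) at (\n,0) {\(c_{\n}\)};
  \draw[thick,->] (a\n) -- (c\n);
}
\foreach \n/\m in {0/1,1/2,2/3,3/4,4/5}{\draw[thick,->] (a\n) -- (c\m);}
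\draw[thick,dashed,->] (a2) -- (c4);
\node at (5.6,0.5) {\(\cdots\)};
\end{tikzpicture}
\caption{Multiplication by \(a_0\) (vertical) and by \(a_1\) (slanted). The
dashed arrow is a twist \(a_2^2=c_4\), as in Definition~\ref{defN}.}
\label{fig}
\end{figure}

\begin{lemma}\label{algA}
With \(\to\) as in Lemma~\ref{build}, the chain \(\A(\circ)\) belongs to
\(\mathcal{C}\) and satisfies weakening.
\end{lemma}

\begin{proof}
Condition \eqref{star} says here that \(xy=f\) if and only if
\(x\leqslant\neg y\). This is clear if a factor is \(e\) or \(f\). Both sides
fail for the pairs \((a_i,a_j)\) and \((a_i,c_l)\), and both hold for
\((c_l,b_j)\) and \((b_i,b_j)\). For \((a_i,b_j)\) both say that
\(i\geqslant j\), and for \((c_l,c_m)\) both say that \(l+m\geqslant1\).

For associativity, we show that \((xy)z\) is invariant under permutations of
\(x,y,z\). We may assume that no factor is \(e\). Give each \(a_i\) weight
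\(1\), each \(c_l\) weight \(2\), each \(b_j\) with \(j>0\) weight \(3\), and
give \(b_0\) and \(f\) weights \(4\) and \(5\). A product either is \(f\) or
has weight at least the sum of the weights of its factors. So a triple of
total weight at least \(5\) has product \(f\) in every order. Two cases remain.

Firstly, \((a_ia_j)a_k=a_kc_{i\circ j}\) is \(b_1\) if \(i=j=k=0\), and
\(b_0\) otherwise. Secondly, \((a_ia_j)c_l\) is \(b_0\) if
\((i\circ j)+l\leqslant0\), and \(f\) otherwise. The same is true of
\((a_ic_l)a_j\): if \(a_ic_l=b_k\), then \(j<k\) is equivalent to
\((i\circ j)+l\leqslant 0\), because \(\circ\) is non-decreasing. As \(\circ\)
is commutative, associativity follows, and Lemma~\ref{build} applies.

Weakening is clear, the term \(\bot\) has value \(f\), and the weights show
that \(x^5=f\) for \(x<e\).
\end{proof}

\begin{lemma}\label{algB}
With \(\to\) as in Lemma~\ref{build}, the chain \(\B(\circ)\) belongs to
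\(\mathcal{C}\) and satisfies contraction.
\end{lemma}

\begin{proof}
Both \eqref{star} and associativity are clear when a factor is \(\bot\) or
\(e\). Give \(a_i,c_l,d_l,b_i,f,\top\) the weights \(1,2,3,4,5,6\),
respectively. If \(x\) and \(y\) have total weight less than \(5\), both sides
of \eqref{star} hold, and if it is greater than \(5\), both fail. For
\((a_i,b_j)\) both say that \(i\geqslant j\), and for \((c_l,d_m)\) both say
that \(l\geqslant m\).

A product of weighted elements either is \(\top\) or has the sum of their
weights as its weight. So a triple of total weight at least \(6\) has product
\(\top\) in every order. Four cases remain.
\begin{itemize}
\item We have \((a_ia_j)a_k=d_{-1}\), since \(i\circ j\neq-1\).
\item We have \((a_ia_j)c_l=b_0\), for the same reason. Also
\((a_ic_l)a_j=b_0\), since \(a_jd_{-1}=a_jd_0=b_0\).
\item Both \((c_lc_m)a_i\) and \((a_ic_l)c_m\) are \(\top\) if \(i=0\) and
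\(l=m=-1\), and both are \(f\) otherwise.
\item Both \((a_ia_j)d_l\) and \((a_id_l)a_j\) are \(f\) if
\(i\circ j\geqslant l\), and both are \(\top\) otherwise.
\end{itemize}
Hence multiplication is associative, and Lemma~\ref{build} applies. Since
\(f^2=\top\), the terms \(\bot\) and \(\top\) denote the elements with those
names. The only element below \(e\) is the idempotent \(\bot\), which gives
both contraction and membership in \(\mathcal{C}\).
\end{proof}

In both chains the elements \(\bot,e,f,\top\) form a subalgebra that does not
depend on the table. It has two elements in \(\A(\circ)\), and four in
\(\B(\circ)\). We next show how to climb the ladder.

\begin{lemma}\label{ladder}
Let \(\Ch\) be \(\A(\circ)\) or \(\B(\circ)\), and define polynomials
\[
y*z=a_0\to yz,\qquad s(y)=a_1*y,\qquad r(y)=a_1\to a_0y .
\]
\begin{enumerate}
\item An element \(y\) is a rung if and only if \(y^3\neq y^4\).
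\item For \(i,j,n\in\omega\), we have \(a_0\to c_n=a_n\),
\(a_i*a_j=a_{i\circ j}\), \(s(a_n)=a_{n+1}\) and
\(r(a_n)=a_{\max(n-1,0)}\).
\item The elements \(a_0\) and \(a_1\) generate \(\Ch\).
\end{enumerate}
\end{lemma}

\begin{proof}
In \(\A(\circ)\), the pair \((a_i^3,a_i^4)\) is \((b_1,b_0)\) if \(i=0\), and
\((b_0,f)\) otherwise. In \(\B(\circ)\), it is \((d_{-1},b_0)\). Every other
element is idempotent or has weight at least \(2\), so its third and fourth
powers agree. Thus (i) holds.

In both chains, \(a_i\to c_n=\neg(a_i\cdot\neg c_n)=a_k\), where
\(k=\min\{j\mid i\circ j\geqslant n\}\). The cases \(i=0\) and \(i=1\) give
(ii). So \(a_0\) and \(a_1\) generate all rungs, all elements \(c_n=a_0a_n\)
with \(n\in\omega\), and their negations. The only proper elements left are
\(d_{-1}=a_0^3\) and its negation in \(\B(\circ)\), so (iii) holds.
\end{proof}

The next lemma is our version of the recovery of the distinguished element
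in~\cite{KKMS}.

\begin{lemma}\label{anchor}
For each of the two kinds of chain there are unary terms \(\alpha_0\) and
\(\alpha_1\), independent of the table, such that \(\alpha_0(x)=a_0\) and
\(\alpha_1(x)=a_1\) for every proper \(x\).
\end{lemma}

\begin{proof}
In \(\A(\circ)\), put \(y=x\vee\neg x\) and \(z=y\vee\neg y^2\). Either \(y\)
is a rung and \(z=y\), or \(y=c_l\) with \(l\leqslant0\), in which case
\(y^2=b_0\) and \(z=a_0\). So \(z\) is a rung. Now \(\neg z^3\) is \(a_1\) if
\(z=a_0\), and \(a_0\) otherwise. Hence we can take
\(\alpha_0=z\vee\neg z^3\) and \(\alpha_1=\neg\alpha_0^3\).

In \(\B(\circ)\), put \(y=x\wedge\neg x\) and \(z=y\wedge\neg y^2\). Either
\(y\) is a rung and \(z=y\), or \(y\) is some \(c_l\) and
\(z=\neg y^2\in\{a_0,a_1\}\). So \(z\) is a rung, whence \(z^4=b_0\) and
\(\neg z^3=c_{-1}\). As \(c_{-1}^2=b_1\), we can take \(\alpha_0=\neg z^4\)
and \(\alpha_1=\neg(\neg z^3)^2\).
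\end{proof}

We write \(*_x\) and \(s_x\) for the terms obtained from \(*\) and \(s\) by
replacing \(a_0\) with \(\alpha_0(x)\) and \(a_1\) with \(\alpha_1(x)\).
Exponents on \(s\), \(s_x\) and \(r\) denote iteration. Now we choose the
twists.

\begin{definition}\label{defN}
Call a set \(N\) of positive even numbers \emph{admissible} if
\[
N=\{2^{k+1}(2m+1)\mid k\in X,\ m\in\omega\}
\]
for some \(X\subseteq\omega\). For such \(N\), put
\[
i\circ_N j=\begin{cases}
\max(i,j)&\text{if }i=0\text{ or }j=0,\\
\max(i,j)+2&\text{if }i=j\in N,\\
\max(i,j)+1&\text{otherwise.}
\end{cases}
\]
Let \(\A_N=\A(\circ_N)\) and \(\B_N=\B(\circ_N)\).
\end{definition}

There are \(2^{\aleph_0}\) admissible sets. Each \(\circ_N\) is a table, since
\(1\notin N\) and \(n\circ_N(n+1)=n+2\) for \(n\geqslant 1\). In both \(\A_N\)
and \(\B_N\), for all \(n\in\omega\),
\begin{equation}\label{twist}
n\in N\iff a_n^2=a_1\cdot s(a_n).
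\end{equation}

Consider variables \(n_1,\dots,n_h\) ranging over \(\omega\), and let \(n_0\)
stand for \(0\). A \emph{basic} condition is one of the form
\(n_i+k\leqslant n_j\) or \(n_i+k\in N\), where \(k\in\mathbb{Z}\) and
\(0\leqslant i,j\leqslant h\).

\begin{lemma}\label{semenov}
Let \(N\) be admissible. Then every relation definable in
\(\langle\omega;<,N\rangle\) is defined by a Boolean combination of basic
conditions.
\end{lemma}

\begin{proof}
It suffices to eliminate the quantifier from \(\exists m\,\Theta(m)\), where
\(\Theta\) is a conjunction of basic conditions and their negations, each
involving \(m\). Comparisons of \(m\) with itself have a fixed truth value,
and a negated inequality is again an inequality. So we may assume that
\(\Theta\) consists of lower bounds \(n_i+k\leqslant m\), among them
\(0\leqslant m\), upper bounds \(m\leqslant n_j+k\), and requirements
\(m+k\in N\) or \(m+k\notin N\). Let \(Q\) be the set of \(m\in\omega\)
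meeting the requirements of the last kind.

We claim that there is \(D\in\omega\) such that, for every \(n\in\omega\), the
least member of \(Q\) that is at least \(n\), if it exists, is at most
\(n+D\). This is clear if \(Q\) is finite. Otherwise, choose \(m\in Q\) so
large that all the numbers \(m+k\) in the requirements are positive, and let
\(P\) be a power of \(2\) greater than all of them. Adding a multiple of \(P\)
to \(m+k\) does not change the largest power of \(2\) dividing it. Hence
\(m+tP\in Q\) for all \(t\in\omega\), and \(D=m+P\) will do.

So, if \(\Theta\) has a solution, its least solution exceeds the greatest of
the lower bounds by at most \(D\). Therefore \(\exists m\,\Theta(m)\) is
equivalent to the disjunction of the conditions \(\Theta(n_i+k+d)\), where
\(n_i+k\) is one of the lower bounds and \(0\leqslant d\leqslant D\).
\end{proof}

\begin{lemma}\label{params}
Let \(N\) be admissible, let \(\Ch\) be \(\A_N\) or \(\B_N\), and let
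\(Y\subseteq C^h\) be definable in \(\Ch\). Then \(Y\) is defined by a
quantifier-free condition \(\Theta(\bar x,a_0,a_1)\) whose only parameters are
\(a_0\) and \(a_1\).
\end{lemma}

\begin{proof}
By Lemma~\ref{ladder}(iii), we may use arbitrary parameters. All but finitely
many elements of \(\Ch\) are values, at rungs, of the polynomials
\[
y,\qquad \neg y,\qquad a_0y,\qquad \neg(a_0y).
\]
Let \(F\) consist of these four polynomials and one constant polynomial for
each remaining element. For each \(\tau\in F\) there is a polynomial \(\tau'\)
such that, whenever \(x=\tau(a_n)\), the element \(\tau'(x)\) is a rung and
\(\tau(\tau'(x))=x\). For the four polynomials above we take \(x\),
\(\neg x\), \(a_0\to x\) and \(a_0\to\neg x\), and for a constant we take
\(a_0\).

Represent the element \(\tau(a_n)\) by the pair \((\tau,n)\). In this
representation the equality, order, involution and multiplication of \(\Ch\)
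are definable in \(\langle\omega;<,N\rangle\), and hence so are the other
operations. Indeed, \(\circ_N\) is definable there, and
Definitions~\ref{defA} and~\ref{defB} use addition only to compare a sum of
two indices with a fixed integer. As each index has the form \(n\) or \(1-n\)
with \(n\in\omega\), such a comparison is definable from the order of
\(\omega\). A quantifier over \(C\) amounts to a choice from the finite set
\(F\) and a quantifier over \(\omega\). It follows that, for each
\(\bar\tau\in F^h\), the set
\[
Y_{\bar\tau}=\{\bar n\in\omega^h\mid
(\tau_1(a_{n_1}),\dots,\tau_h(a_{n_h}))\in Y\}
\]
is definable in \(\langle\omega;<,N\rangle\). By Lemma~\ref{semenov}, it is
defined by a Boolean combination of basic conditions.

Each basic condition is a quantifier-free condition on the rungs
\(y_i=a_{n_i}\), where \(y_0=a_0\). The inequality \(n_i+k\leqslant n_j\) says
that \(s^k(y_i)\geqslant y_j\) if \(k\geqslant0\), and that
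\(y_i\geqslant s^{-k}(y_j)\) if \(k<0\). By \eqref{twist}, and since
\(0\notin N\), the condition \(n_i+k\in N\) says that \(z^2=a_1\cdot s(z)\),
where \(z=s^k(y_i)\) if \(k\geqslant0\), and \(z=r^{-k}(y_i)\) if \(k<0\). So
\(Y_{\bar\tau}\) corresponds to a quantifier-free condition
\(\Theta_{\bar\tau}(\bar y)\) on rungs.

Finally, \(\bar x\in Y\) if and only if, for some \(\bar\tau\in F^h\), the
elements \(y_i=\tau_i'(x_i)\) are rungs satisfying \(\tau_i(y_i)=x_i\) and
\(\Theta_{\bar\tau}(\bar y)\). By Lemma~\ref{ladder}(i), this is a
quantifier-free condition on \(\bar x\).
\end{proof}

\begin{lemma}\label{qe}
Let \(N\) be admissible. Then \(\A_N\) and \(\B_N\) have quantifier
elimination.
\end{lemma}

\begin{proof}
A sentence is equivalent to \(e=e\) or to its negation. So let
\(h\geqslant1\), and let \(Y\) and \(\Theta\) be as in Lemma~\ref{params}.
Only finitely many tuples have no proper coordinate, and each of them is a
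tuple of values of variable-free terms. By Lemma~\ref{anchor}, we have
\(\bar x\in Y\) if and only if either \(\bar x\) is one of those tuples that
lie in \(Y\), or for some \(i\) the element \(x_i\) is proper and
\(\Theta(\bar x,\alpha_0(x_i),\alpha_1(x_i))\) holds. This condition has
neither quantifiers nor parameters.
\end{proof}

\begin{lemma}\label{diff}
Let \(M\) and \(N\) be distinct admissible sets. Then
\(\Log(\A_M)\neq\Log(\A_N)\) and \(\Log(\B_M)\neq\Log(\B_N)\).
\end{lemma}

\begin{proof}
By symmetry, we may take \(n\in N\setminus M\). Let \(z\) be the term
\(s_x^n(\alpha_0(x))\), and let \(\theta_n(x)\) be a formula expressing the
condition ``if \(x\) is proper, then \(z^2=\alpha_1(x)\cdot s_x(z)\)''. By
Lemma~\ref{anchor} and \eqref{twist}, it is true at every element of the chain
built from \(N\), and at no proper element of the chain built from \(M\).
\end{proof}

It remains to deal with the decision problem, for which we use other tables. A
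\emph{tile set} \(T\) consists of a set \(\{0,\dots,K-1\}\), with
\(K\geqslant1\), and two binary relations \(H\) and \(V\) on it. It
\emph{tiles the plane} if there is a map
\(t\colon\mathbb{Z}^2\to\{0,\dots,K-1\}\) with \((t(i,j),t(i+1,j))\in H\) and
\((t(i,j),t(i,j+1))\in V\), for all \(i\) and \(j\). By K\"onig's Lemma, this
holds as soon as \(T\) tiles arbitrarily large squares. By Berger's
theorem~\cite{Ber}, it is undecidable whether a given tile set tiles the
plane.

\begin{definition}\label{defT}
Fix one of the two kinds of chain, with its terms \(\alpha_0\) and
\(\alpha_1\), and let \(T\) be a tile set. Let \(R(y)\) be the condition
``\(y^3\neq y^4\) and \(y<\alpha_1(x)\)''. For \(k<K\), let \(E_k(y,z)\) be
the equation
\[
s_x(y)*_xz=s_x^k(y*_xs_x(z)).
\]
Let \(\Phi_T\) be the universal sentence saying that, for all proper \(x\) and
\(x'\), and all \(y\) and \(z\):
\begin{enumerate}
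\item[(1)] \(\alpha_0(x)=\alpha_0(x')\) and \(\alpha_1(x)=\alpha_1(x')\);
\item[(2)] \(R(s_x(\alpha_1(x)))\) holds, and \(R(y)\) implies \(R(s_x(y))\)
and \(s_x(y)<y\);
\item[(3)] if \(R(y)\), \(R(z)\) and \(z<y\), then \(E_k(y,z)\) holds for
exactly one \(k<K\);
\item[(4)] if \(R(y)\), \(R(z)\), \(z<s_x(y)\), \(E_k(y,z)\),
\(E_{k'}(s_x(y),z)\) and \(E_{k''}(y,s_x(z))\), then \((k,k')\in H\) and
\((k,k'')\in V\).
\end{enumerate}
Let \(\varphi_T\) express the quantifier-free part of \(\Phi_T\). For the kind
\(\A\), put \(L_T=L_w+\varphi_T\). For the kind \(\B\), let \(L_T\) be
\(L_c+\varphi_T\) with a further axiom expressing \(e<f\).
\end{definition}

By Lemma~\ref{code}, a finite axiomatisation of \(L_T\) over \(\FLe\) can be
computed from \(T\), and every subdirectly irreducible \(L_T\)-algebra is a
member of \(\mathcal{C}\) satisfying \(\Phi_T\).

\begin{lemma}\label{notile}
If \(T\) does not tile the plane, then \(L_T\) is the logic of a finite
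algebra and has Craig interpolation. For the kind \(\A\), it is classical
logic.
\end{lemma}

\begin{proof}
Let \(\Ch\) be a subdirectly irreducible \(L_T\)-algebra, and suppose that it
has a proper element \(x\). By (2), the elements
\(y_n=s_x^{n-1}(\alpha_1(x))\), for \(n\geqslant2\), satisfy \(R\) and
strictly decrease. By (3), for \(2\leqslant i<j\) there is a unique
\(k=t(i,j)\) with \(E_k(y_i,y_j)\). By (4), the map \(t\) obeys both matching
rules at every \((i,j)\) with \(i\geqslant2\) and \(j>i+1\). This region
contains arbitrarily large squares, contradicting the assumption on \(T\).

So \(C=\{\bot,e,f,\top\}\). For the kind \(\A\), this makes \(\Ch\) the
two-element Boolean algebra. For the kind \(\B\), we have
\(\bot<e<f<\top\), and \(\bot=f\wedge\neg f^2\) forces \(f^2=\top\), which
determines the multiplication. In either case \(\Ch\) is the subalgebra of
improper elements of the chains of that kind. This algebra is an
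\(L_T\)-algebra, as it satisfies \(\Phi_T\) vacuously, so \(L_T\) is its
logic. All its elements are values of variable-free terms. Hence, if
\(\varphi(\bar p,\bar q)\to\psi\in L_T\), where \(\bar q\) lists the common
variables, then the join of the formulas \(\varphi(\bar u,\bar q)\), over all
tuples \(\bar u\) from \(\{\bot,e,f,\top\}\), is a Craig interpolant.
\end{proof}

\begin{lemma}\label{tile}
If \(T\) tiles the plane, then \(L_T\) does not have deductive interpolation,
and it is not the logic of a finite algebra.
\end{lemma}

\begin{proof}
Let \(t\) be a tiling, and let \(P\in\{K,K+1\}\). Define a commutative
operation on \(\omega\) by \(i\circ j=i+j\) if \(\min(i,j)\leqslant1\), and
\[
i\circ j=P(i+j)^2+\sum_{k=2}^{i-1}t(k,\,i+j-1-k)
\qquad\text{if }2\leqslant i\leqslant j .
\]
In the second case the value lies between \(P(i+j)^2\) and \(P(i+j+1)^2\), so
\(\circ\) is a table. Cancelling the common summands, we get
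\begin{equation}\label{read}
((i+1)\circ j)-(i\circ(j+1))=t(i,j)\qquad\text{for }2\leqslant i<j .
\end{equation}
Let \(\Ch_P\) be the chain of the chosen kind built from this table. By
Lemma~\ref{anchor} it satisfies (1). By Lemma~\ref{ladder}, for proper \(x\)
the condition \(R\) defines \(\{a_n\mid n\geqslant2\}\), so (2) holds. By
\eqref{read}, for \(2\leqslant i<j\) we have \(E_k(a_i,a_j)\) if and only if
\(k=t(i,j)\), which gives (3) and (4). Thus \(\Ch_P\) is an \(L_T\)-algebra.
It is infinite and finitely generated, so \(L_T\) is not the logic of a finite
algebra.

Let \(z\) be the term \(s_x(\alpha_1(x))\), and let \(\Theta(x)\) be the
equation \(z*_xz=s_x^{16K}(\alpha_0(x))\). Since \(2\circ2=16P\), it holds at
every proper element of \(\Ch_K\) and at no proper element of \(\Ch_{K+1}\).
Let \(\varphi(p)\) express ``\(p\) is proper and \(\Theta(p)\)'', and let
\(\psi(q)\) express ``if \(q\) is proper, then \(\Theta(q)\)''. By (1) and
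Proposition~\ref{basics}(i), we have \(\varphi(p)\vdash_{L_T}\psi(q)\).

Suppose that \(\chi\) is an interpolant, so that \(\chi\) has no variables.
Since \(\varphi\) is true at some element of \(\Ch_K\), the formula \(\chi\)
is true in \(\Ch_K\). The two chains have the same subalgebra of improper
elements, so \(\chi\) is true in \(\Ch_{K+1}\). But then \(\psi\) is true at
every element of \(\Ch_{K+1}\), a contradiction.
\end{proof}

\section{Conclusion}

We can now show that both halves of Theorem~\ref{maks} fail as soon as either
contraction or weakening is removed.

\begin{theorem}\label{main}
Let \(L\) be a logic contained in \(L_w\) or in \(L_c\), such as \(\FLew\),
\(\mathbf{MTL}\), \(\mathbf{IMTL}\), \(\FLec\) or \(\Rt\).
\begin{enumerate}
\item Exactly \(2^{\aleph_0}\) axiomatic extensions of \(L\) have deductive
interpolation, and the same is true of uniform deductive interpolation.
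\item It is undecidable, given a formula \(\varphi\), whether \(L+\varphi\)
has deductive interpolation. The same is true of Craig interpolation, of being
the logic of a finite algebra and, if \(L\subseteq L_w\), of being classical
logic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{code}(i), \ref{algA} and~\ref{algB}, the logics \(\Log(\A_N)\)
extend \(L_w\) and the logics \(\Log(\B_N)\) extend \(L_c\). They have uniform
deductive interpolation by Lemmas~\ref{conditions} and~\ref{qe}, and each
family has \(2^{\aleph_0}\) members by Lemma~\ref{diff}. As the language is
countable, (i) follows.

For (ii), choose the kind of chain so that \(L\subseteq L_T\). From \(T\) we
compute the conjunction \(\varphi\) of the axioms of \(L_T\) over \(\FLe\), so
that \(L+\varphi=L_T\). By Lemmas~\ref{notile} and~\ref{tile} and
Proposition~\ref{interp}, each of the listed properties holds of \(L_T\) if
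and only if \(T\) does not tile the plane.
\end{proof}

In algebraic terms, a continuum of varieties of \(\mathbf{IMTL}\)-algebras,
and a continuum of varieties of De Morgan monoids, have the amalgamation
property. In the first case the constant \(f\) is not needed. Recall that a
\emph{commutative integral residuated lattice} is defined like an
\(\FLe\)-algebra, but without \(f\) and with the law \(x\leqslant e\).

\begin{corollary}
There is a continuum of varieties of commutative integral residuated lattices
that are generated by a chain and have the amalgamation property.
\end{corollary}

\begin{proof}
Take the varieties generated by the \(f\)-free reducts of the chains \(\A_N\).
Proposition~\ref{basics} and the equivalence of amalgamation with deductive
interpolation also hold without \(f\), and Lemma~\ref{code}(iii) carries over
with the same proof. For a formula \(\chi(q_1,\dots,q_h)\), let \(\chi'\)
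result from replacing \(f\) by \((e\wedge q_1\wedge\dots\wedge q_h)^5\). In
\(\A_N\), the formula \(\chi'\) is true at \((e,\dots,e)\), like every
\(f\)-free formula, and it agrees with \(\chi\) at all other tuples.

If \(\varphi\) is \(f\)-free, then \(\varphi^\exists\) is true at
\((e,\dots,e)\). So \((\varphi^\exists)'\) is true at the same tuples as
\(\varphi^\exists\), and serves as an \(f\)-free interpolant. The formulas
\(\theta_n'\), with \(\theta_n\) as in Lemma~\ref{diff}, separate the
varieties.
\end{proof}

Above \(\FLec\), where \(f\) may denote any element, we can also count the
logics with Craig interpolation. We use the fact, familiar from modal logic,
that variable-free axioms preserve it.

\begin{corollary}
Exactly \(2^{\aleph_0}\) axiomatic extensions of \(\FLec\) have Craig
interpolation.
\end{corollary}

\begin{proof}
Let \(\B_N'\) be \(\B_N\) with the constant \(f\) reinterpreted as \(a_0\),
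and let \(\Gamma_N\) be the set of variable-free formulas true in \(\B_N'\).
The former value of \(f\) is \(a_0^5\). So, by Lemmas~\ref{ladder}
and~\ref{anchor}, each rung is the value in \(\B_N'\) of a variable-free term
independent of \(N\). If \(n\in N\setminus M\), then \eqref{twist} gives a
member of \(\Gamma_N\) that is not true in \(\B_M'\). Hence the logics
\(\FLec+\Gamma_N\) are pairwise distinct.

Let \(\varphi\to\psi\in\FLec+\Gamma_N\). As \(\Gamma_N\) is closed under
substitution, Proposition~\ref{basics}(ii) gives \(\gamma\in\Gamma_N\) with
\(\gamma\cdot\varphi\to\psi\in\FLec\). A Craig interpolant for this
implication in \(\FLec\) is one for \(\varphi\to\psi\) in
\(\FLec+\Gamma_N\).
\end{proof}

We have not determined how many extensions of \(\FLew\), or of \(\Rt\), have
Craig interpolation. The logics \(\Log(\A_N)\) and \(\Log(\B_N)\) do not have
it. Indeed, if \(\nu(p)\) expresses that \(p\) is proper, then they contain
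\[
\delta\nu(p)\cdot\alpha_0(p)\to(\delta\nu(q)\to\alpha_0(q)),
\]
and a Craig interpolant would be a variable-free formula with value \(a_0\).
So the terms that give deductive interpolation also rule out Craig
interpolation, and that count will require different algebras.

\end{document}
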